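\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Out}{Out}

\title[All correlations in the continuous multispecies TASEP]{All correlations of adjacent particles in the continuous multispecies TASEP on a ring}
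\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all correlations of adjacent particles in the continuous multispecies TASEP on a ring with $n$ particles. For every $k\le n$ and every sequence of $k$ distinct labels, we give an explicit formula for the probability that the particles with these labels follow one another. The case $k=2$ is the conjecture of Aas and Linusson proved by Pahuja and De Sarkar, and the case $k=n$ gives the whole distribution. We also obtain the joint density of the positions, and closed formulas for $k=3$. The proof combines divided differences with an exact independence property of multiline queues.
\end{abstract}

\keywords{multispecies TASEP, continuous, correlation, multiline queue, divided difference}

\maketitle

\section{Introduction}\label{sec:intro}

The stationary distribution of the multispecies totally asymmetric simple exclusion process (TASEP) on a ring was described by Ferrari and Martin~\cite{FM} in terms of multiline queues, and its correlations have been studied by several authors. Amir, Angel and Valk\'o~\cite{AAV} computed joint laws in the analogous process on the line. Ayyer and Linusson~\cite{AyL} found the two-point correlations on a finite ring, along with five of the six three-point correlations of adjacent sites. The formula for two adjacent sites has since been extended to the partially asymmetric process~\cite{Pah} and to site-dependent weights~\cite{AM}.

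Aas and Linusson~\cite{AaL} introduced the \emph{continuous} multispecies TASEP, in which the particles $1,\dots,n$ are kept fixed while the number of sites tends to infinity. They found the density of the positions when the particles form the reverse permutation or one of two neighbours of it. Further permutations of this kind are covered by the work of Aas, Grinberg and Scrimshaw~\cite{AGS}. For a general permutation, no formula was conjectured in~\cite{AaL}. Aas and Linusson did conjecture the probability $c_{i,j}(n)$ that particle $i$ is immediately followed by particle $j$, and Pahuja and De Sarkar~\cite{PD} proved this conjecture. To our knowledge, no formula for general labels was known for three or more adjacent particles.

In this paper we solve the problem for any number of particles. Let $\ba=(a_1,\dots,a_k)$ be a word with distinct letters from $[n]=\{1,\dots,n\}$. Let $c_{\ba}(n)$ be the probability that the $k-1$ particles following $a_1$ on the ring are $a_2,\dots,a_k$, in this order.

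We need some notation. Write $(t)_m=t(t-1)\cdots(t-m+1)$. Let $s_i$ interchange the variables $x_i$ and $x_{i+1}$, or the letters in positions $i$ and $i+1$ of a word, and put
\[
\partial_i=\frac{1}{x_i-x_{i+1}}(1-s_i),\qquad \theta_i=x_{i+1}\partial_i .
\]
With one more variable $z$, define
\begin{equation}\label{eq:f}
\psi_t(x)=\sum_{m=0}^{t}(t)_m(-x)^m,\qquad
f_t(x)=\begin{cases}(1+zx)\,\psi_t(x),&\text{if }0\le t<n,\\ 1,&\text{if }t=n.\end{cases}
\end{equation}
To a \emph{run} $u,u+1,\dots,u+m-1$ of consecutive labels we attach the polynomial
\begin{equation}\label{eq:R}
R_{u,m}(x_1,\dots,x_m)=\partial_0\partial_1\cdots\partial_{m-1}\bigl(f_{u-1}(x_0)f_u(x_1)\cdots f_{u+m-1}(x_m)\bigr)\Big|_{x_0=0}.
\end{equation}
If $\ba$ is increasing, cut it into maximal runs. Let $G_{\ba}(x_1,\dots,x_k)$ be the product of their polynomials, each taken in the variables indexed by the positions of that run. For the other words, set
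\begin{equation}\label{eq:G}
G_{s_i\ba}=\theta_iG_{\ba}\qquad\text{whenever }a_i<a_{i+1}.
\end{equation}
This is consistent because the $\theta_i$ satisfy the braid relations. Finally, let $\Phi_n$ be the linear functional on $\mathbb{Q}[z,x_2^{\pm1},\dots,x_k^{\pm1}]$ given by
\begin{equation}\label{eq:Phi}
\Phi_n\bigl(z^{\ell}x_2^{\gamma_2}\cdots x_k^{\gamma_k}\bigr)=\frac{n!}{(n-\ell+N_k)!}\prod_{j=2}^{k}\binom{N_j-1}{\gamma_j},
\qquad N_j=\sum_{i=2}^{j}(\gamma_i+1),
\end{equation}
if $\ell\le n$ and all $\gamma_i\ge0$, and by zero on the other monomials.

\begin{theorem}\label{thm:main}
For $2\le k\le n$ and every word $\ba$ of $k$ distinct letters from $[n]$, we have
\[
c_{\ba}(n)=\Phi_n\Bigl(G_{\ba}(0,x_2,\dots,x_k)\prod_{2\le i<j\le k}\Bigl(1-\frac{x_i}{x_j}\Bigr)\Bigr).
\]
\end{theorem}

The two-point formula of~\cite{PD} consists of four rational functions, according to the order of the labels, whether they are consecutive, and whether $n$ is one of them. The same structure is present for every $k$.

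\begin{theorem}\label{thm:rational}
For every $k\geq 2$ there is an $n_0$ with the following property. Fix the relative order of $a_1,\dots,a_k$, the set of pairs $(i,j)$ with $a_j=a_i+1$, and whether $n$ occurs in $\ba$. Then, for $n\ge n_0$, the correlation $c_{\ba}(n)$ is given by a single rational function of $n,a_1,\dots,a_k$, whose denominator is a product of linear factors.
\end{theorem}

We work out these functions for $k=3$. They are simplest when summed in the Bruhat order. For words of the same length, write $\ba\preceq\bv$ if $\#\{i\le m:a_i\le t\}\ge\#\{i\le m:v_i\le t\}$ for all $m$ and $t$. Put
\begin{align*}
A(u,v)&=\frac{2u}{n+u}-\frac{u(n-v)(2n+v-2)(n+2v-2)}{(n+u+v)\,(n+v)_3},\\
B(u,v)&=\frac{uv(v-u)\bigl((3n+u-1)(3n+v-1)-2n(2n-1)\bigr)}{(n+u+v)\,(n+u)_2\,(n+v)_2}.
\end{align*}

\begin{theorem}\label{thm:three}
For $n\ge3$ and distinct $i,j,l\in[n]$, we have
\[
\sum_{\ba\preceq(i,j,l)}c_{\ba}(n)=
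\begin{cases}
i\,A(j,l),&\text{if }i<n\text{ and }j<l<n,\\[2pt]
i\,\bigl(A(l,j)+B(l,j)\bigr),&\text{if }i<n\text{ and }l<j<n,\\[4pt]
\dfrac{i\,l\,(3n+l-1)}{(n+l)_2},&\text{if }j=n\text{ and }i,l\le n-2.
\end{cases}
\]
Together with the two-point correlations, these identities determine all three-point correlations.
\end{theorem}

The proofs in~\cite{PD} count placements of multiline queues by standard Young tableaux. We instead attach a weight to each site of a finite ring, as in~\cite{AGS,AM,CMW}. The probabilities then satisfy the known exchange relations of~\cite{CGW,CMW}. The idea of generating all probabilities from a factorised one by divided differences appears in the work of Cantini~\cite{Can}. The main new ingredient is an exact independence property, Theorem~\ref{thm:indep}, which supplies such a factorised starting point for \emph{marginals}. It also proves, for any number of points, the independence between points that are closer in position than in value, which Ayyer and Linusson~\cite{AyL} established for two points and conjectured for more.

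Section~\ref{sec:pre} contains the definitions and the exchange relations, and Section~\ref{sec:indep} the independence property. In Section~\ref{sec:finite} we compute correlations on a finite ring. We pass to the limit in Section~\ref{sec:main}, where we prove Theorem~\ref{thm:main} and find the density of every permutation. Theorems~\ref{thm:rational} and~\ref{thm:three} are proved in Sections~\ref{sec:rational} and~\ref{sec:three}.

\section{Preliminaries}\label{sec:pre}

\subsection{Multiline queues}

Consider a ring with sites $1,\dots,L$, numbered from left to right, where $L\ge n$. Let $A$ be a multiset and $S$ a set of sites, with $|A|\le|S|$. One after another, the elements of $A$ take the first free element of $S$ weakly to their right, cyclically. Let $\Out(A,S)$ be the set of elements taken. Interchanging two successive elements of $A$ does not change the pair of sites that they take, so $\Out(A,S)$ does not depend on the order. In particular, it is increasing in $A$.

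A \emph{flag} is a nested sequence of sets of sites. Adding a row $S$ below a flag gives the flag
\[
Q_S(A_1,\dots,A_j)=\bigl(\Out(A_1,S),\dots,\Out(A_j,S),S\bigr).
\]
Let $T=\{t_1<\dots<t_r\}\subseteq[L]$. A \emph{multiline queue} with row sizes $T$ is a sequence of sets $S_1,\dots,S_r$ with $|S_j|=t_j$. Applying $Q_{S_1},\dots,Q_{S_r}$ in turn to the empty flag gives a flag $(W_t)_{t\in T}$ with $|W_t|=t$. We identify it with the word $w$ in which $w_i$ is the least $t$ with $i\in W_t$, or $\infty$ if there is none. This is the bully path projection.

Give the sites positive weights $X=(x_1,\dots,x_L)$, and write $e_t=e_t(X)$ for the elementary symmetric polynomials. Choose the rows independently, a row $S$ having probability $x^S/e_{|S|}$, where $x^S=\prod_{i\in S}x_i$. We write $\PP=\PP_X$ for the law of the resulting flag. Its values are rational functions of $X$.

\begin{theorem}[\cite{FM}]
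If $T=[n]$ and all weights are equal, then $\PP$ is the stationary distribution of the multispecies TASEP in which cyclically adjacent letters $w_i>w_{i+1}$ are interchanged at rate $1$.
\end{theorem}

\subsection{Continuous multispecies TASEP}\label{sec:cont}

In a \emph{continuous multiline queue}, row $t$ consists of $t$ independent uniform points of the ring $[0,1)$, for $1\le t\le n$. The same rule labels the points of the last row by $1,\dots,n$. The law of this labelled row is the continuous multispecies TASEP of~\cite{AaL,PD}.

Round all the points to a grid of $L$ sites. With probability $1-O(1/L)$ no two of them land on the same site. In that case the labels are unchanged, and we obtain a uniform multiline queue among those whose rows are disjoint. Hence the labelled last row of the discrete queue with equal weights, scaled by $1/L$, converges in law to the continuous one. The probabilities of the cyclic orders converge as well.

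\subsection{Exchange relations and projection}

The next two lemmas are known; see~\cite{CGW,CMW} for the first and~\cite{AGS,AM} for the second. We include short proofs in our conventions.

Let $\Sigma_i$ put the letters $w_i,w_{i+1}$ in weakly increasing order. On each set of a flag, it replaces $i+1$ by $i$ if the set contains $i+1$ but not $i$. We extend $\Sigma_i$ and $Q_S$ linearly to measures.

\begin{lemma}\label{lem:exchange}
For $1\le i<L$, we have
\begin{equation}\label{eq:exchange}
x_{i+1}\PP_{s_iX}=\bigl(x_i+(x_{i+1}-x_i)\Sigma_i\bigr)\PP_X .
\end{equation}
Consequently, the following hold for an event $\cA$.
\begin{enumerate}
\item[(E1)] If $s_i\cA=\cA$, then $\theta_i\PP(\cA)=0$.
\item[(E2)] If $w_i<w_{i+1}$ for all $w\in\cA$, then $\theta_i\PP(\cA)=\PP(s_i\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_i$. In computing $\Out(A,S)$, let the elements of $A$ at $i$ and $i+1$ move first, in this order.

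Suppose that $S$ contains both or neither of $i,i+1$. Then $\Sigma Q_S=Q_S\Sigma$. The only case needing comment is when $S$ contains both sites and $A$ contains exactly one. That element takes its own site, and the other site is taken by the first later element to reach it. This element and all other choices are the same for $A$ and $s_iA$.

Now suppose that $S$ contains $i$ but not $i+1$, and let $S'=s_iS$. Then
\[
\Sigma Q_S=Q_S,\qquad Q_{S'}\Sigma=Q_{S'},\qquad \Sigma Q_{S'}=Q_S\Sigma .
\]
The first identity holds because $i+1\notin S$, and the second because $i\notin S'$. For the third we may therefore assume that $A=\Sigma A$. Then the element that takes $i$ in $S$, if there is one, takes $i+1$ in $S'$, and all other choices agree.

With $M=x_i+(x_{i+1}-x_i)\Sigma$, these identities give
\begin{align*}
M(x_iQ_S+x_{i+1}Q_{S'})&=x_ix_{i+1}(Q_S+Q_{S'})+x_{i+1}(x_{i+1}-x_i)Q_S\Sigma\\
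&=(x_{i+1}Q_S+x_iQ_{S'})M .
\end{align*}
Thus moving $M$ past $\sum_{|S|=t}x^SQ_S$ interchanges $x_i$ and $x_{i+1}$ in that sum. Since $M$ multiplies the empty flag by $x_{i+1}$, we obtain \eqref{eq:exchange}.

Evaluating \eqref{eq:exchange} at a word $w$ with $w_i<w_{i+1}$ gives $\PP(s_iw)=\theta_i\PP(w)$, which is (E2). Evaluating it on an $s_i$-invariant event shows that the probability is symmetric in $x_i,x_{i+1}$, which gives (E1).
\end{proof}

\begin{lemma}\label{lem:proj}
Let $T'\subseteq T$. For a multiline queue with row sizes $T$, the flag $(W_t)_{t\in T'}$ has the same law as the flag of a multiline queue with row sizes $T'$.
\end{lemma}

\begin{proof}
Both laws satisfy \eqref{eq:exchange}, and both are rotated when the weights are rotated. Suppose that $x_1<x_j$ for all $j>1$. Use \eqref{eq:exchange} to move $x_1$ past $x_2,\dots,x_L$, and then rotate back. Each step applies $\Sigma_i$ with probability $1-x_1/x_{i+1}\in(0,1)$. So both laws are stationary for the same Markov chain.

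With positive probability, $L$ steps of this chain perform any one chosen $\Sigma_i$ and nothing else. The weakly increasing word is therefore accessible from every state, and the stationary law is unique. The two laws are rational in $X$ and agree on an open set, so they agree for all $X$.
\end{proof}

From now on $w$ is the random permutation obtained from $T=[L]$, so that $W_t=\{i:w_i\le t\}$. A site $i$ is a \emph{hole} if $w_i>n$. By Lemma~\ref{lem:proj}, the set $W_t$ has the law of a single row of size $t$. Hence
\begin{equation}\label{eq:onept}
\PP(w_i>t)=\frac{e_t(X\setminus x_i)}{e_t}=\psi^X_t(x_i),\qquad\text{where}\quad \psi^X_t(x)=\sum_{m=0}^t\frac{e_{t-m}}{e_t}(-x)^m .
\end{equation}

\section{An independence property}\label{sec:indep}

For $0\le r\le p\le L$, let $\cH_r(t,p)$ be the event that $w_j>t$ for all $r<j\le p$.

\begin{theorem}\label{thm:indep}
Let $0\le t\le L$, and let $\cB$ be an event determined by the indicators of the events $\{w_i\le u\}$ with
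\begin{equation}\label{eq:range}
1\le i\le r\qquad\text{and}\qquad u\le t-(r+1-i).
\end{equation}
Then $\cB$ is independent of $\cH_r(t,p)$ for every $p$.
\end{theorem}

\begin{proof}
We use downward induction on $t$. If $t=L$ or $p=r$, then $\cH_r(t,p)$ has probability $0$ or $1$. So let $t<L$ and $p>r$.

The event $\cB$ depends only on $W_1,\dots,W_{t-1}$. Let $(A_1,\dots,A_{t-1})$ be the flag of a queue with row sizes $[t-1]$. By Lemma~\ref{lem:proj}, adding a random row $S$ of size $t$ gives the law of $(W_1,\dots,W_{t-1},W_t)$. Adding a random row $S^+$ of size $t+1$ instead gives the law of $(W_1,\dots,W_{t-1},W_{t+1})$.

The map $S\mapsto S^+=S\cup\{p\}$ is a bijection from the $t$-sets that avoid $\{r+1,\dots,p\}$ to the $(t+1)$-sets that meet this interval only in $p$. It multiplies the weight by $x_p$. We claim that it does not affect $\cB$.

Fix $i$ and $u$ as in \eqref{eq:range}, and put $A=A_u$. Add one element at $p$ to the multiset $A$, and use the row $S^+$. Letting the new element move either first or last, we find
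\[
\Out(A,S)\cup\{p\}=\Out(A,S^+)\cup\{v\},
\]
where $v$ is the first element of $S^+\setminus\Out(A,S^+)$ weakly to the right of $p$, cyclically. If $v=i$, then all $t+1-u$ elements of $S^+\setminus\Out(A,S^+)$ lie in $\{i,\dots,p-1\}$. By the choice of $S^+$ they lie in $\{i,\dots,r\}$. This gives $t+1-u\le r+1-i$, contrary to \eqref{eq:range}. Hence $i\in\Out(A,S)$ if and only if $i\in\Out(A,S^+)$, which proves the claim.

Summing over the flag and over $S$, we get
\[
x_pe_t\,\PP\bigl(\cB\cap\cH_r(t,p)\bigr)=e_{t+1}\Bigl(\PP\bigl(\cB\cap\cH_r(t+1,p-1)\bigr)-\PP\bigl(\cB\cap\cH_r(t+1,p)\bigr)\Bigr).
\]
By induction, the right-hand side is $\PP(\cB)$ times its value for the certain event. The same is then true of the left-hand side.
\end{proof}

\begin{corollary}\label{cor:product}
If $0\le t_1<\dots<t_r<t\le L$, then the events $\{w_1>t_1\},\dots,\{w_r>t_r\}$ and $\cH_r(t,p)$ are mutually independent.
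\end{corollary}

\begin{proof}
We have $t_i\le t-(r+1-i)$, so Theorem~\ref{thm:indep} separates the last event from the others. Now repeat the argument with $\{w_r>t_r\}=\cH_{r-1}(t_r,r)$.
\end{proof}

The following is the multi-point form of the independence observed in~\cite{AyL}.

\begin{corollary}
Let all weights be equal. If $1\le d_1<\dots<d_k\le L$ and the labels $a_i\in[L]$ satisfy $a_{i+1}-a_i>d_{i+1}-d_i$ for all $i<k$, then $\PP(w_{d_1}=a_1,\dots,w_{d_k}=a_k)=L^{-k}$.
\end{corollary}

\begin{proof}
For $i<k$ we have $a_i\le a_k-1-(d_k-d_i)$. Theorem~\ref{thm:indep}, with $p=r+1=d_k$ and $t=a_k-1,a_k$, shows that the last condition is independent of the others. It has probability $1/L$ by rotational symmetry. Induct on $k$.
\end{proof}

\section{Correlations on a finite ring}\label{sec:finite}

\subsection{Particles on adjacent sites}

We regard the ratios $e_{t-m}/e_t$ as constants. This is harmless, since they are symmetric in $X$ and so commute with every $\partial_i$. Define $f_t^X$, $R^X_{u,m}$ and $G^X_{\ba}$ by \eqref{eq:f}--\eqref{eq:G}, with $\psi_t^X$ in place of $\psi_t$.

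Let $\Lambda_p$ be the linear substitution
\[
\Lambda_p:\ z^{\ell}\longmapsto\frac{e_{n-\ell}(x_{p+1},\dots,x_L)}{e_n},
\]
which leaves the coefficients of the powers of $z$ unchanged. It commutes with $\theta_i$ for $i<p$. For $r\le p$,
\begin{equation}\label{eq:holes}
\Lambda_p\prod_{i=1}^r(1+zx_i)=\frac{e_n(x_1,\dots,x_r,x_{p+1},\dots,x_L)}{e_n}=\PP\bigl(\cH_r(n,p)\bigr).
\end{equation}

\begin{defn}
Let $\cA$ be a set of words of $k$ distinct letters from $[n]$. Let $G^X$ be a polynomial in $z,x_1,\dots,x_k$ and the ratios $e_{t-m}/e_t$, not depending on $L$, and of degree at most $n$ in $z$. We say that $G^X$ \emph{represents} $\cA$ if
\[
\PP\bigl((w_1,\dots,w_k)\in\cA\text{ and }\cH_k(n,p)\bigr)=\Lambda_p\bigl(x_1\cdots x_k\,G^X\bigr)
\]
for all $L\ge n$, all $X$ and all $k\le p\le L$. We write $G$ for the polynomial obtained from $G^X$ by replacing each $e_{t-m}/e_t$ by $(t)_m$.
\end{defn}

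\begin{proposition}\label{prop:packed}
The polynomial $G^X_{\ba}$ represents $\{\ba\}$.
\end{proposition}

\begin{proof}
We first check the degree in $z$. If a run contains $n$, only $m$ of the factors in \eqref{eq:R} involve $z$. Otherwise the symmetric factor $\prod_{j=0}^m(1+zx_j)$ commutes with the divided differences, and it has degree $m$ at $x_0=0$. So $G_{\ba}^X$ has degree at most $k\le n$ in $z$.

By (E2), and since $x_1\cdots x_k$ commutes with $\theta_1,\dots,\theta_{k-1}$, we may assume that $\ba$ is increasing. For $0\le t_1<\dots<t_r\le n$ and $r\le p$, Corollary~\ref{cor:product} together with \eqref{eq:onept} and \eqref{eq:holes} gives
\begin{equation}\label{eq:seed}
\PP\bigl(w_1>t_1,\dots,w_r>t_r\text{ and }\cH_r(n,p)\bigr)=\Lambda_p\prod_{i=1}^rf^X_{t_i}(x_i).
\end{equation}
If $t_r=n$, we count site $r$ among the holes; this is the reason for setting $f_n=1$.

Enlarge the ring by inserting a new site of positive weight immediately before each maximal run of $\ba$. To the $m+1$ sites now belonging to a run $u,\dots,u+m-1$, assign the thresholds $u-1,u,\dots,u+m-1$. Since the runs are maximal, the thresholds increase strictly from left to right. So \eqref{eq:seed} applies to the enlarged ring, with the same sites required to be holes.

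Fix one run, and number its sites $0,\dots,m$, with $0$ the new site. For $0\le j\le m$, consider the conditions
\[
(C_j):\qquad w_i\ge u+i\ \ (i<j),\qquad w_j\ge u+m,\qquad w_i=u+i-1\ \ (i>j).
\]
The event in \eqref{eq:seed} imposes $(C_m)$. Under $(C_j)$ with $j\ge1$, the labels $u+j,\dots,u+m-1$ are already placed, so either $w_{j-1}\ge u+m$ or $w_{j-1}=u+j-1$. The first part of the event is invariant under $s_{j-1}$. On the second part $w_{j-1}<w_j$, and $s_{j-1}$ maps it onto $(C_{j-1})$. By (E1) and (E2), applying $\theta_{j-1}$ to the probability replaces $(C_j)$ by $(C_{j-1})$. Hence
\[
\theta_0\theta_1\cdots\theta_{m-1}=x_1\cdots x_m\,\partial_0\partial_1\cdots\partial_{m-1}
\]
replaces $(C_m)$ by $(C_0)$. Do this for every run, and then let the weights of the new sites tend to zero.

The event depends only on $W_1,\dots,W_n$, so by Lemma~\ref{lem:proj} we may use a queue with row sizes $[n]$. In the limit its rows avoid the new sites and have their original law. The new sites are then holes, so the condition $w_0\ge u+m$ is automatic. The left-hand side thus tends to the required probability. The right-hand side tends to $\Lambda_p(x_1\cdots x_kG^X_{\ba})$ by \eqref{eq:R}.
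\end{proof}

\begin{remark}
Take $n=L$ and omit the holes. The same proof gives $\PP((w_1,\dots,w_k)=\ba)=x_1\cdots x_k\widetilde G^X_{\ba}$, where $\widetilde G^X_{\ba}$ is defined with $\psi^X_t$ in place of $f_t$ for all $t$. This determines all correlations of adjacent sites for the process studied in~\cite{AyL}. If $\max\ba+1<\min\ba'$, then no run of the concatenation $\ba\ba'$ meets both words, and the polynomial factorises. Two such adjacent blocks are therefore independent.
\end{remark}

\subsection{Inserting the holes}

For $\mathbf{p}=(p_1<\dots<p_k)$, put
\[
\Theta_{\mathbf{p}}=(\theta_{p_1-1}\cdots\theta_1)(\theta_{p_2-1}\cdots\theta_2)\cdots(\theta_{p_k-1}\cdots\theta_k),
\]
where the $i$th bracket is the identity if $p_i=i$. Let $h_m$ be the complete homogeneous symmetric polynomial, with $h_m=0$ for $m<0$. The following flagged Jacobi--Trudi identity is proved by the method of Wachs~\cite{Wachs}.

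\begin{lemma}\label{lem:spread}
For all integers $\beta_1,\dots,\beta_k\ge0$,
\[
\Theta_{\mathbf{p}}\bigl(x_1^{\beta_1+1}\cdots x_k^{\beta_k+1}\bigr)=x_{p_1}\cdots x_{p_k}\det\bigl(h_{\beta_i-i+j}(x_1,\dots,x_{p_i})\bigr)_{i,j=1}^k .
\]
\end{lemma}

\begin{proof}
First let $p_i=i$ for all $i$. Replace column $j$ by the sum over $0\le m<j$ of $(-1)^me_m(x_1,\dots,x_{j-1})$ times the original column $j-m$. The determinant is unchanged, and the $(i,j)$ entry becomes the coefficient of $y^{\beta_i-i+j}$ in
\[
\prod_{m<j}(1-x_my)\Big/\prod_{m\le i}(1-x_my).
\]
This is $0$ for $j>i$ and $x_i^{\beta_i}$ for $j=i$, as required.

Now raise $p_i=p$ to $p+1$, where $p+1<p_{i+1}$ if $i<k$. The other rows, and the factors $x_{p_j}$ with $j\ne i$, are symmetric in $x_p,x_{p+1}$. In row $i$ we use
\[
\theta_p\bigl(x_ph_m(x_1,\dots,x_p)\bigr)=x_{p+1}h_m(x_1,\dots,x_{p+1}).
\]
This follows from $x_ph_m(x_1,\dots,x_p)=h_{m+1}(x_1,\dots,x_p)-h_{m+1}(x_1,\dots,x_{p-1})$ and $\partial_ph_{m+1}(x_1,\dots,x_p)=h_m(x_1,\dots,x_{p+1})$. Raising $p_k,p_{k-1},\dots,p_1$ in turn proves the lemma.
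\end{proof}

Suppose that $G^X$ represents $\cA$, and take $p=p_k$ in the definition. Each factor of $\Theta_{\mathbf{p}}$ moves a particle past a hole on its right. By (E2), the probability that the first $k$ particles lie at $p_1,\dots,p_k$ and form a word in $\cA$ is
\begin{equation}\label{eq:finite}
P_{\cA}(\mathbf{p})=\Lambda_{p_k}\Theta_{\mathbf{p}}\bigl(x_1\cdots x_k\,G^X\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The continuous limit}

We use the convention $q^m/m!=0$ for $m<0$. Define a linear map $\cD$ by
\[
\cD\bigl(z^{\ell}x_1^{\beta_1}\cdots x_k^{\beta_k}\bigr)=(n)_{\ell}\,(1-q_k)^{n-\ell}\det\left(\frac{q_i^{\beta_i-i+j}}{(\beta_i-i+j)!}\right)_{i,j=1}^k .
\]

\begin{theorem}\label{thm:limit}
Suppose that $G^X$ represents $\cA$. In the continuous multispecies TASEP, the event that the first $k$ particles to the right of $0$ form a word in $\cA$ and lie at $q_1<\dots<q_k$ has density $\cD(G)$. Moreover, if $k\ge2$, then
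\[
\sum_{\ba\in\cA}c_{\ba}(n)=\Phi_n\Bigl(G(0,x_2,\dots,x_k)\prod_{2\le i<j\le k}\Bigl(1-\frac{x_i}{x_j}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Expand \eqref{eq:finite} by Lemma~\ref{lem:spread}, and then set every weight equal to $1/L$. Up to errors $O(1/L)$, uniformly in $p\le L$, the quantities
\[
\frac{e_{t-m}}{e_t},\qquad h_m(x_1,\dots,x_p),\qquad \frac{e_{n-\ell}(x_{p+1},\dots,x_L)}{e_n}
\]
are equal to $(t)_m$, $(p/L)^m/m!$ and $(n)_{\ell}(1-p/L)^{n-\ell}$, respectively. Therefore
\begin{equation}\label{eq:asym}
P_{\cA}(\mathbf{p})=L^{-k}\bigl(\cD(G)(p_1/L,\dots,p_k/L)+O(1/L)\bigr)
\end{equation}
uniformly in $\mathbf{p}$. By Section~\ref{sec:cont}, this proves the first assertion.

By rotational symmetry, the probability that $\ba$ occurs as a sequence of adjacent particles on the finite ring is $L$ times the probability that it does so with $a_1$ at site $1$. Summing \eqref{eq:asym} over all $\mathbf{p}$ with $p_1=1$ and letting $L\to\infty$, we obtain
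\[
\sum_{\ba\in\cA}c_{\ba}(n)=\int_{0<q_2<\dots<q_k<1}\cD(G)(0,q_2,\dots,q_k)\,dq_2\cdots dq_k .
\]
At $q_1=0$, the first row of the determinant in $\cD$ is $(1,0,\dots,0)$ if $\beta_1=0$, and is zero otherwise. The remaining minor is the image of
\[
x_2^{\beta_2}\cdots x_k^{\beta_k}\det\bigl(x_i^{j-i}\bigr)_{i,j=2}^k=x_2^{\beta_2}\cdots x_k^{\beta_k}\prod_{2\le i<j\le k}\Bigl(1-\frac{x_i}{x_j}\Bigr)
\]
under the linear map $\prod x_i^{\gamma_i}\mapsto\prod q_i^{\gamma_i}/\gamma_i!$. It remains to check that
\begin{equation}\label{eq:Phiint}
\Phi_n\Bigl(z^{\ell}\prod_{i=2}^kx_i^{\gamma_i}\Bigr)=\int_{0<q_2<\dots<q_k<1}(n)_{\ell}(1-q_k)^{n-\ell}\prod_{i=2}^k\frac{q_i^{\gamma_i}}{\gamma_i!}\,dq_2\cdots dq_k .
\end{equation}
Integrating out $q_2,\dots,q_{k-1}$ turns the product into $\prod_j\binom{N_j-1}{\gamma_j}\cdot q_k^{N_k-1}/(N_k-1)!$. The last integral is a beta integral, and it gives \eqref{eq:Phi}.
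\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:packed} and Theorem~\ref{thm:limit}.
\end{proof}

In computations we use two facts. First,
\begin{equation}\label{eq:atzero}
\theta_1F\big|_{x_1=0}=F(x_2,0,x_3,\dots)-F(0,x_2,x_3,\dots).
\end{equation}
Second, the map $x^{\gamma}\mapsto q^{\gamma}/\gamma!$ sends $\psi_t$ to $(1-q)^t$. It turns multiplication of a polynomial by $x$ into integration from $0$, and division by $x$ into differentiation. We also put
\[
\rho_t(x)=\frac{1+zx-f_t(x)}{x},
\]
so that $R_{u,1}=\rho_u-\rho_{u-1}$ and $\rho_n=z$. For $t<n$ we have $\rho_t(0)=t$, and $\rho_t$ is sent to
\begin{equation}\label{eq:rho}
t(1-q)^{t-1}+z\bigl(1-(1-q)^t\bigr).
\end{equation}

\begin{example}
Let $k=2$. By \eqref{eq:Phiint} and \eqref{eq:rho}, $\Phi_n(\rho_t(x_2))=2t/(n+t)$. So for $i+1<j<n$,
\[
c_{i,j}=\Phi_n(R_{j,1})=\frac{n}{\binom{n+j}{2}},\qquad
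c_{j,i}=\Phi_n(R_{i,1}-R_{j,1})=\frac{n}{\binom{n+i}{2}}-\frac{n}{\binom{n+j}{2}} .
\]
For consecutive labels and $n=3$, we have $R_{1,2}=2(1+zx_1)(1+zx_2)(1-x_2)$. This gives $c_{1,2}(3)=2(\frac14-\frac1{20}+\frac14-\frac1{20})=\frac45$. These values agree with~\cite{PD}.
\end{example}

\subsection{The density of every permutation}

For $k=n$ the starting polynomial factorises completely. Define $F_{\pi}$, for a permutation $\pi$ of $[n]$, by
\[
F_{12\cdots n}=\prod_{r=1}^n\psi_{r-1}(x_r),\qquad F_{s_i\pi}=\theta_iF_{\pi}\quad\text{if }\pi_i<\pi_{i+1}.
\]

\begin{corollary}
The event that the particles form the permutation $\pi$ and lie at $q_1<\dots<q_n$ has density $g_{\pi}=\cD(z^nF_{\pi})$. The part of top degree in $g_{\pi}$ is
\[
(-1)^{\binom n2-\operatorname{inv}(\pi)}\,n!\prod_{i<j}(q_j-q_i).
\]
\end{corollary}

\begin{proof}
We have $(w_1,\dots,w_n)=(1,\dots,n)$ exactly when $w_r\le r$ for all $r\le n$, and all other sites are then holes. Note that $1-\psi^X_r(x)=(e_{r-1}/e_r)\,x\,\psi^X_{r-1}(x)$. By Corollary~\ref{cor:product}, this event has probability
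\[
\frac{x_1\cdots x_n}{e_n}\prod_{r=1}^n\psi^X_{r-1}(x_r).
\]
So $z^n\prod_r\psi^X_{r-1}(x_r)$ represents the identity permutation. The formula for $g_{\pi}$ follows from (E2) and Theorem~\ref{thm:limit}.

The part of top degree in $F_{12\cdots n}$ is $(-1)^{\binom n2}\prod_r(r-1)!\,x_r^{r-1}$. Each $\theta_i$ preserves degrees and multiplies this monomial by $-1$. Finally, $\cD(z^n\,\cdot\,)$ preserves degrees, and it maps $\prod_r(r-1)!\,x_r^{r-1}$ to $n!\det(q_i^{j-1})$.
\end{proof}

The second assertion was observed in examples in~\cite[Section~3.1]{AaL}. On a finite ring with equal weights, a product formula for the probability of the identity is due to Aas~\cite{Aas}.

\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

Fix the data listed in the theorem. By \eqref{eq:R} and \eqref{eq:G}, the polynomial $G_{\ba}(0,x_2,\dots,x_k)$ is obtained as follows. Start from a product $F=\prod_jf_{t_j}(y_j)$ in at most $2k$ variables, where each $t_j$ is some $a_i$ or $a_i-1$. Apply an operator $\mathcal{T}$ built from divided differences and multiplications by variables. Then set all variables other than $x_2,\dots,x_k$ equal to zero. The operator $\mathcal{T}$ depends only on the fixed data.

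Let $\Delta$ denote the Vandermonde product. The polynomial ring is free over the symmetric polynomials, and it has dual bases $(E_{\nu})$ and $(E^*_{\nu})$ for the pairing
\[
\langle F,F'\rangle=\Delta(y)^{-1}\sum_{\tau}\operatorname{sgn}(\tau)\,\tau(FF'),
\]
where $\tau$ runs over the permutations of the variables; see~\cite[Chapter~V]{Mac}. Since $\mathcal{T}$ is linear over the symmetric polynomials, $\mathcal{T}F=\sum_{\nu}\langle F,E_{\nu}^*\rangle\,\mathcal{T}E_{\nu}$. Hence
\begin{equation}\label{eq:expand}
\Delta(y)\,\mathcal{T}F=\sum_{\tau}P_{\tau}(y)\,\tau(F)
\end{equation}
for polynomials $P_{\tau}$ that depend only on $\mathcal{T}$.

Let $v_1,\dots,v_d$ be the variables to be set to zero, and take the coefficient of $v_1^{d-1}v_2^{d-2}\cdots v_d^0$ in \eqref{eq:expand}. On the left we get
\[
\pm(x_2\cdots x_k)^d\,\Delta(x_2,\dots,x_k)\,G_{\ba}(0,x_2,\dots,x_k).
\]
Up to sign and a monomial factor, this is the argument of $\Phi_n$ in Theorem~\ref{thm:main}. On the right, the Taylor coefficients of $f_t$ at zero are polynomials in $z$ and $t$ when $t<n$, while $f_n=1=\psi_0$. So the argument of $\Phi_n$ is a sum of terms
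\[
P(a_1,\dots,a_k)\,z^{\ell}\prod_{i=2}^kx_i^{m_i}\psi_{u_i}(x_i).
\]
Here $P$ is a polynomial, $m_i\in\mathbb{Z}$, and each $u_i$ is $0$ or one of the $t_j$. The list of terms depends only on the fixed data.

We evaluate each term by \eqref{eq:Phiint}. If $m\le0$, then $x^m\psi_u$ is sent to $(-1)^m(u)_{-m}(1-q)^{u+m}$. If $m>0$, it is sent to the $m$-fold integral of $(1-q)^u$ from $0$. This is a combination of $(1-q)^{u+m}$ and $1,1-q,\dots,(1-q)^{m-1}$, with coefficients that are rational in $u$ and have denominators dividing $(u+1)\cdots(u+m)$. We are left with the integrals
\[
\int_{0<q_2<\dots<q_k<1}\prod_{i=2}^k(1-q_i)^{\epsilon_i}\,dq_2\cdots dq_k=\prod_{j=2}^k\Bigl(\sum_{i=j}^k(\epsilon_i+1)\Bigr)^{-1},
\]
a formula valid whenever all the sums are positive. Each $\epsilon_i$ is a linear function of $n,a_1,\dots,a_k$ and is bounded below in terms of $k$, and $\epsilon_k\ge n-O_k(1)$. So all the sums are positive once $n\ge n_0(k)$. This proves the theorem.\qed

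\section{Three-point correlations}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\bb=(b_1,b_2,b_3)$ be the increasing rearrangement of $(i,j,l)$, and write $\cA(\bv)=\{\ba:\ba\preceq\bv\}$. The set $\cA(\bb)$ consists of the words with $a_m\le b_m$ for all $m$. Define $\rho_t^X$ from $f_t^X$ as $\rho_t$ was defined from $f_t$. We claim that $\cA(\bb)$ is represented by
\[
\rho^X_{b_1}(x_1)\,\rho^X_{b_2}(x_2)\,\rho^X_{b_3}(x_3).
\]
If $b_3<n$, this follows from Corollary~\ref{cor:product}, \eqref{eq:onept} and \eqref{eq:holes}. If $b_3=n$, then $b_2\le n-2$. By Theorem~\ref{thm:indep}, the event $\{w_1\le b_1,\,w_2\le b_2\}$ is then independent of both $\cH_3(n,p)$ and $\cH_2(n,p)$. The difference of these two events has probability $\Lambda_p\bigl((1+zx_1)(1+zx_2)zx_3\bigr)$, and the claim follows since $\rho_n^X=z$.

Suppose that $v_m<v_{m+1}$. The set $\cA(\bv)$ is closed under $\Sigma_m$, and
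\[
\cA(s_m\bv)=\cA(\bv)\cup s_m\cA(\bv)
\]
by the lifting property of the Bruhat order~\cite[Chapter~2]{BB}. Split $\cA(\bv)$ into its largest $s_m$-invariant subset and the rest, on which $a_m<a_{m+1}$. By (E1) and (E2), the operator $\pi_m=1+\theta_m$ takes a polynomial representing $\cA(\bv)$ to one representing $\cA(s_m\bv)$.

By \eqref{eq:atzero}, applying $\pi_m$ and then setting $x_m=0$ has the same effect as applying $s_m$ and then setting $x_m=0$. Starting from $\bb$, first move the letter $i$ to the front, and then interchange the other two letters if necessary. Since $\rho_i(0)=i$, the resulting polynomial at $x_1=0$ is
\[
i\,\rho_j(x_2)\rho_l(x_3)\quad\text{if }j<l,\qquad\qquad i\,\pi_2\bigl(\rho_l(x_2)\rho_j(x_3)\bigr)\quad\text{if }j>l .
\]
Put
\[
J(u,v)=\Phi_n\bigl(\rho_u(x_2)\rho_v(x_3)\bigr),\qquad J'(u,v)=\Phi_n\bigl(x_2x_3^{-1}\rho_u(x_2)\rho_v(x_3)\bigr).
\]
We have $(1-x_2/x_3)\theta_2=s_2-1$. So Theorem~\ref{thm:limit} gives
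\begin{equation}\label{eq:JJ}
\sum_{\ba\preceq(i,j,l)}c_{\ba}(n)=\begin{cases}i\,\bigl(J(j,l)-J'(j,l)\bigr),&\text{if }j<l,\\ i\,\bigl(J(j,l)-J'(l,j)\bigr),&\text{if }j>l.\end{cases}
\end{equation}

Let $0\le u,v<n$, and let $U_m$ be the $m$-fold integral of $1-(1-q)^u$ from $0$. Integration by parts gives
\[
\int_0^1(1-q)^NU_m\,dq=\frac{u}{(N+m+1)_{m+1}\,(N+m+1+u)} .
\]
Write $y=1-q$. By \eqref{eq:Phiint} and \eqref{eq:rho},
\begin{align*}
J(u,v)&=\int_0^1\Bigl[\bigl(ny^{n-1}-(n-v)y^{n+v-1}\bigr)U_0\\
&\hspace{5em}+\bigl((n)_2\,y^{n-2}-n(n-v-1)y^{n+v-2}\bigr)U_1\Bigr]dq,\\
J'(u,v)&=\int_0^1\Bigl[v(n-v+1)y^{n+v-2}\,U_1+nv(n-v)y^{n+v-3}\,U_2\Bigr]dq .
\end{align*}
With $\kappa(v)=(n-v)(n+v-1)+n(n-v-1)$, these become
\[
J(u,v)=\frac{2u}{n+u}-\frac{u\,\kappa(v)}{(n+u+v)(n+v)_2},\qquad
J'(u,v)=\frac{uv\,\kappa(v-1)}{(n+u+v)(n+v)_3}.
\]
The identity $(n+v-2)\kappa(v)+v\kappa(v-1)=(n-v)(2n+v-2)(n+2v-2)$ shows that $J-J'=A$. Putting the terms over a common denominator shows that $J(v,u)-J(u,v)=B(u,v)$. This proves the first two cases.

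If $j=n$, then $J'(l,n)=0$, because $\rho_n=z$ and all the monomials contain $x_3^{-1}$. Also
\[
J(n,l)=\int_0^1q\,\bigl((n)_2\,y^{n-2}-n(n-l-1)y^{n+l-2}\bigr)dq=1-\frac{n(n-l-1)}{(n+l)_2}=\frac{l(3n+l-1)}{(n+l)_2},
\]
so \eqref{eq:JJ} gives the third case.

Finally, the first two cases form a unitriangular system for the $c_{\ba}$ with all letters less than $n$. The relations $\sum_lc_{i,j,l}=c_{i,j}$ and $\sum_ic_{i,j,l}=c_{j,l}$ then give $c_{i,j,n}$ and $c_{n,j,l}$. The third case is a unitriangular system for the $c_{i,n,l}$ with $i,l\le n-2$. The same two relations give the remaining values $c_{i,n,n-1}$ and $c_{n-1,n,l}$.
\end{proof}

When no two labels are consecutive, the individual correlations can be read off directly. Let
\[
\alpha(u,v)=A(u,v)-A(u-1,v)-A(u,v-1)+A(u-1,v-1),
\]
and define $\beta$ from $B$ in the same way.

\begin{corollary}
If $i+1<j<l-1$ and $l<n$, then
\begin{align*}
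c_{i,j,l}&=\alpha(j,l),& c_{i,l,j}&=\beta(j,l),\\
c_{j,i,l}&=\alpha(i,l)-\alpha(j,l),& c_{j,l,i}&=\beta(i,l)-\beta(j,l),\\
c_{l,i,j}&=\alpha(i,j)-\alpha(i,l)-\beta(j,l),& c_{l,j,i}&=\beta(i,j)-\beta(i,l)+\beta(j,l).
\end{align*}
\end{corollary}

\begin{proof}
Here $G_{(i,j,l)}=R_{i,1}(x_1)R_{j,1}(x_2)R_{l,1}(x_3)$, and each factor equals $1$ at zero. By the computation above, the functional $\Phi_n\bigl((1-x_2/x_3)\,\cdot\,\bigr)$ takes $R_{u,1}(x_2)R_{v,1}(x_3)$ to $\alpha(u,v)$, and it takes the image of this product under $\theta_2$ to $\beta(u,v)$. Now apply Theorem~\ref{thm:main}, using \eqref{eq:atzero} and $\theta_2^2=-\theta_2$.
\end{proof}

\begin{example}
For $n=4$, Theorem~\ref{thm:three} gives
\[
c_{1,2,3}=A(2,3)=\frac{62}{105},\qquad c_{1,3,2}=B(2,3)=\frac1{15},\qquad c_{2,1,3}=2A(1,3)-A(2,3)=\frac{13}{105}.
\]
For this value of $n$, the two-point correlations of~\cite{PD} already determine the probabilities of the six cyclic orders, and they give the same three numbers.
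\end{example}

\begin{thebibliography}{99}

\bibitem{Aas} E.~Aas, \emph{Stationary probability of the identity for the TASEP on a ring}, arXiv:1212.6366.

\bibitem{AGS} E.~Aas, D.~Grinberg and T.~Scrimshaw, \emph{Multiline queues with spectral parameters}, Comm. Math. Phys. \textbf{374} (2020), 1743--1786.

\bibitem{AaL} E.~Aas and S.~Linusson, \emph{Continuous multi-line queues and TASEP}, Ann. Inst. Henri Poincar\'e D \textbf{5} (2018), 127--152.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o, \emph{The TASEP speed process}, Ann. Probab. \textbf{39} (2011), 1205--1242.

\bibitem{AyL} A.~Ayyer and S.~Linusson, \emph{Correlations in the multispecies TASEP and a conjecture by Lam}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1097--1125.

\bibitem{AM} A.~Ayyer and J.~B.~Martin, \emph{The inhomogeneous multispecies PushTASEP: Dynamics and symmetry}, arXiv:2310.09740.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

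\bibitem{Can} L.~Cantini, \emph{Inhomogenous multispecies TASEP on a ring with spectral parameters}, arXiv:1602.07921.

\bibitem{CGW} L.~Cantini, J.~de~Gier and M.~Wheeler, \emph{Matrix product formula for Macdonald polynomials}, J. Phys. A \textbf{48} (2015), 384001.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. \textbf{144} (2022), 395--436.

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. \textbf{35} (2007), 807--832.

\bibitem{Mac} I.~G.~Macdonald, \emph{Notes on Schubert polynomials}, Publications du LaCIM 6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Pah} N.~Pahuja, \emph{Correlations in the multispecies PASEP on a ring}, arXiv:2304.13696.

\bibitem{PD} N.~Pahuja and S.~De~Sarkar, \emph{Correlations in the continuous multispecies TASEP on a ring}, Ann. Inst. Henri Poincar\'e D \textbf{12} (2025), 731--765; arXiv:2212.05689.

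\bibitem{Wachs} M.~L.~Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

\end{thebibliography}

\end{document}
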